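\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\co}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Note}

\begin{document}
\title[The degree of topological recursion relations]{Topological recursion relations have degree greater than $2g/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no nonzero polynomial of degree at most $2g/3$ in the $\psi$-classes on $\oM_{g,n}$ is a combination of boundary classes without $\kappa$-classes. The bound is independent of $n$ and is twice the range given by homological stability. It follows that in every degree $g/2<d\le 2g/3$ there are $\psi$-polynomials that vanish on $\M_{g,n}$ but satisfy no topological recursion relation.
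\end{abstract}

\maketitle

\section{Introduction}

The tautological ring of $\oM_{g,n}$ is spanned by the classes of boundary strata decorated with monomials in the $\psi$- and $\kappa$-classes. A linear relation among these generators is called {\it $\kappa$-free} if none of its terms carries a $\kappa$-class. A $\kappa$-free relation of the form
\[P(\psi_1,\ldots,\psi_n)+(\text{boundary terms})=0\]
is a {\it topological recursion relation}, or TRR, for the polynomial $P$. Each TRR gives a universal equation that lowers the number of descendents in the Gromov--Witten theory of any target.

The classical examples beyond genus one are those of Getzler \cite{Ge} and Belorousski--Pandharipande \cite{BP} in genus two and of Kimura--Liu \cite{KL} in genus three. All of them have degree $g$. Clader, Janda, Wang and Zakharov \cite{CJWZ} proved that every $\psi$-monomial of degree $g$ has a TRR. Their theorem also follows from \cite{KLLS}, and these relations are studied further by Janda and Wang \cite{JW}.

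It is natural to ask how far below $g$ such relations can go. Our main result is a lower bound.

\begin{theorem}\label{thm:main}
Let $2g-2+n>0$. No nonzero polynomial of degree at most $2g/3$ in the $\psi$-classes on $\oM_{g,n}$ has a topological recursion relation, either in the Chow ring or in rational cohomology.
\end{theorem}

To our knowledge, the best previous bound was $g/3$. In degrees at most $g/3$, homological stability shows that the $\psi$- and $\kappa$-classes satisfy no relations at all on $\M_{g,n}$; see \cite{Mi, Mo, L96, Bo, BF}. Beyond this range, the Faber--Zagier relations and their extensions in \cite{PPZ} begin.

Theorem~\ref{thm:main} cannot be proved by restricting to $\M_{g,n}$, because relations among the $\psi$-classes alone appear there too early. In degree $g$, the theorem of \cite{CJWZ} says that Ionel's vanishing \cite{Io} of $\psi$-monomials on $\M_{g,n}$ can always be realized without $\kappa$-classes. The corresponding statement in lower degrees is false.

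\begin{corollary}\label{cor:gap}
Let $g/2<d\le 2g/3$. On $\oM_{g,2d+1}$, the class
\[(\psi_1-\psi_2)(\psi_3-\psi_4)\cdots(\psi_{2d-1}-\psi_{2d})\]
is a combination of tautological boundary classes, and every such combination involves $\kappa$-classes.
\end{corollary}

Theorem~\ref{thm:main} and the stable range are the two extreme cases of a single bound on arbitrary tautological relations. Define the {\it $\kappa$-degree} of a decorated stratum to be the total degree of the $\kappa$-classes in its decoration.

\begin{theorem}\label{thm:kappa}
Consider a tautological relation of degree $d$ on $\oM_{g,n}$, all of whose terms have $\kappa$-degree at most $m$. If it contains a non-boundary term of $\kappa$-degree $m$, then $3(d+m)>2g$.
\end{theorem}

In Gromov--Witten theory, the result of \cite{CJWZ} reduces all genus-$g$ invariants to those with fewer than $g$ descendents, as Faber and Pandharipande \cite{FP} had conjectured. By Theorem~\ref{thm:main}, no TRR continues this reduction on invariants with at most $2g/3$ descendents.

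The usual way to show that a class is nonzero on $\M_{g,n}$ is to pair it with a class that vanishes on the boundary. Examples are Faber's class $\lambda_g\lambda_{g-1}$ \cite{Fa} and the recent detector classes of Pixton \cite{Pi}. We use classes that are only required to be orthogonal to the $\kappa$-free boundary classes. Such classes can be glued, in analogy with the pair-of-pants product used by Miller \cite{Mi} to prove the independence of the $\kappa$-classes. Faber's intersection formula produces a class dual to $\psi_i^k$ in genus $\lceil 3k/2\rceil$. The rounding matters, since gluing these classes detects $\psi_1\cdots\psi_d$ only in genus $2d$. We remove the loss by treating odd exponents in pairs, which reduces to a computation on $\oM_{3,3}$.

\begin{note}
For $1\le g\le 3$, Theorem~\ref{thm:main} is sharp by \cite{CJWZ}. We do not decide here whether it is sharp in general, and we do not classify the TRRs in degrees $2g/3<d<g$.
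\end{note}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes notation and states the known results that we use. In Section~\ref{sec:results}, we construct the dual classes, glue them to prove Theorem~\ref{thm:main}, and deduce Corollary~\ref{cor:gap} and Theorem~\ref{thm:kappa}.

\section{The strata algebra and Faber's formula}\label{sec:prelim}

We work over $\mathbb{C}$, and cohomology has rational coefficients. A relation in the Chow ring also holds in cohomology, so it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:kappa} in cohomology.

\subsection{The strata algebra}\label{sec:strata}
For a stable graph $\Gamma$ of genus $g$ with $n$ legs, let
\[\xi_\Gamma:\oM_\Gamma=\prod_{v}\oM_{g(v),n(v)}\longrightarrow\oM_{g,n}\]
be the gluing map. A {\it basic class} is an isomorphism class of pairs $[\Gamma,\gamma]$, where $\gamma$ is a monomial in the $\psi$-classes of the half-edges and legs and in the Arbarello--Cornalba classes $\kappa_1,\kappa_2,\ldots$ of the vertices. Its degree is $\deg\gamma$ plus the number of edges. We impose no bound on $\deg\gamma$.

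Let $\cS_{g,n}$ be the vector space with the basic classes as a basis. A {\it relation} is an element of the kernel of
\[q:\cS_{g,n}\to H^*(\oM_{g,n}),\qquad q[\Gamma,\gamma]=\xi_{\Gamma*}\gamma.\]
Let $\cS^0_{g,n}\subseteq\cS_{g,n}$ be the span of the basic classes without $\kappa$-classes. A basic class is a {\it boundary class} if its graph has an edge. The {\it interior part} of an element of $\cS_{g,n}$ is the sum of its non-boundary terms. Thus a TRR for $P$ is a relation in $\cS^0_{g,n}$ with interior part $P$.

Let $T$ be another stable graph. By \cite[Appendix A]{GraP}, the pullback $\xi_T^*q[\Gamma,\gamma]$ is a sum over stable graphs $\Gamma'$ equipped with contractions to both $T$ and $\Gamma$, such that $E(\Gamma')=E(T)\cup E(\Gamma)$. The term of $\Gamma'$ is the pushforward to $\oM_T$ of
\begin{equation}\label{eq:pullback}
\gamma\cdot\prod_{(h,h')\in E(T)\cap E(\Gamma)}(-\psi_h-\psi_{h'}).
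\end{equation}
Here a class $\kappa_a$ at a vertex of $\Gamma$ is replaced by the sum of the classes $\kappa_a$ at the vertices above it. This formula lifts the pullback to a linear map
\[\xi_T^*:\cS_{g,n}\longrightarrow\bigotimes_{v\in V(T)}\cS_{g(v),n(v)},\]
which preserves the degree and the $\kappa$-degree. The same map is obtained by pulling back along the edges of $T$ one at a time, in any order.

The formula also shows that $q(\cS^0_{g,n})$ is a ring. Finally, the pullback of a $\psi$- or $\kappa$-class under a forgetful map differs from the class of the same name by a $\kappa$-free class. Hence a relation can be pulled back to a space with more markings without increasing its maximal $\kappa$-degree. The coefficients of the interior monomials that do not involve the new markings are unchanged.

\subsection{Faber's formula}
Let $g\geq2$, and let $\M^{\rt}_{g,n}\subseteq\oM_{g,n}$ be the locus of curves with a component of geometric genus $g$. The product $\lambda_g\lambda_{g-1}$ of Hodge classes pulls back to zero on $\oM_\Gamma$ whenever $\Gamma$ has no vertex of genus $g$. Moreover,
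\[c_g:=\int_{\oM_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1}=\frac{|B_{2g}|}{2^{2g-1}(2g-1)!!\,2g}\neq0;\]
see \cite{Fa}. The following formula was conjectured by Faber \cite{Fa} and proved in \cite{GeP, Gi}; a direct proof is given in \cite{LX}.

\begin{theorem}\label{thm:faber}
If $k_1,\ldots,k_n$ are positive integers with sum $g-2+n$, then
\begin{equation}\label{eq:faber}
\int_{\oM_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g\lambda_{g-1}
=\frac{(2g+n-3)!\,(2g-1)!!}{(2g-1)!\,\prod_i(2k_i-1)!!}\,c_g.
\end{equation}
\end{theorem}

With the convention $(-1)!!=1$, the formula remains true when exactly one $k_i$ is zero. This follows from the string equation by induction on $n$, since the remaining numbers $2k_j-1$ then have sum $2g+n-3$.

\subsection{Cohomology in low degree}\label{sec:low}
We use three further facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{AC} If $g\geq3$, the classes $\kappa_1,\psi_1,\ldots,\psi_n$ and the boundary divisors are linearly independent in $H^2(\oM_{g,n})$. If $g=2$, they satisfy exactly one relation, and it involves $\kappa_1$ \cite[Theorem 2.2]{AC}. In particular, nonzero $\kappa$-free relations of degree one occur only in genus zero and one.

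\item\label{M3} Let $\VV$ be the standard symplectic local system on $\M_3$. Then $H^1(\M_{3,1})=H^3(\M_{3,1})=0$ by \cite{L93, BT}, and $H^1(\M_3,\VV\otimes\VV)=0$ by \cite[Section 5]{Ha}.

\item\label{Deligne} Let $D\subset\oM_{g,n}$ be a union of boundary divisors, with complement $U$. Let $D^{(1)}=\bigsqcup[\oM_\Gamma/\Aut\Gamma]$ be its normalization, and let $D^{(2)}$ be the normalization of its double locus, with orientation local system $\epsilon$. The weight spectral sequence \cite[Section 3.2]{De} shows that the kernel of $H^k(\oM_{g,n})\to H^k(U)$ is the Gysin image of $H^{k-2}(D^{(1)})$. It also shows that the complex of Gysin maps
\[H^0(D^{(2)},\epsilon)\longrightarrow H^2(D^{(1)})\longrightarrow H^4(\oM_{g,n})\]
has middle homology $\mathrm{Gr}^W_4H^3(U)$.
\end{enumerate}

\section{Main results}\label{sec:results}

\subsection{Admissible functionals}

\begin{definition}
A linear functional on $\cS^0_{g,n}$ is {\it admissible} if it vanishes on all $\kappa$-free relations. It is {\it interior} if it vanishes on all boundary classes. We write
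\[\co{k_1,\ldots,k_n}_g\]
for the interior functional that extracts the coefficient of $\psi_1^{k_1}\cdots\psi_n^{k_n}$ in the interior part.
\end{definition}

Integration against any cohomology class is admissible. For example, $\co{0,\ldots,0}_g$ is integration against the class of a point. Theorem~\ref{thm:main} is the assertion that $\co{k_1,\ldots,k_n}_g$ is admissible whenever $3\sum k_i\le 2g$.

Let $T$ be a stable tree, and let $\varphi_v$ be a functional on $\cS^0_{g(v),n(v)}$ for each vertex $v$. The {\it gluing} of the $\varphi_v$ along $T$ is the functional $(\bigotimes_v\varphi_v)\circ\xi_T^*$ on $\cS^0_{g,n}$. Gluing is multilinear, and it is associative because $\xi_T^*$ can be computed one edge at a time. When $T$ is a chain, we denote the gluing by $\varphi_1*\cdots*\varphi_r$.

\begin{lemma}\label{lem:glue}
Let $\varphi$ be the gluing of the functionals $\varphi_v$ along $T$.
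\begin{enumerate}[label=(\roman*)]
\item If all the $\varphi_v$ are admissible, then so is $\varphi$.
\item If all the $\varphi_v$ are interior, then
\[\varphi[\Gamma,\gamma]=\sum_{T\to\Gamma}\Big(\bigotimes_v\varphi_v\Big)\Big(\gamma\prod_{(h,h')\in E(\Gamma)}(-\psi_h-\psi_{h'})\Big),\]
where the sum is over the contractions of $T$ to $\Gamma$.
\item Suppose that each $\varphi_v$ is the coefficient functional of a monomial involving only the legs of $T$. Then $\varphi$ is the coefficient functional of the product of these monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
An admissible $\varphi_v$ factors through $q$, and so extends to a functional on $H^*(\oM_{g(v),n(v)})$. Part (i) follows from the K\"unneth formula.

In part (ii), any term of $\xi_T^*[\Gamma,\gamma]$ in which $\Gamma'$ has more edges than $T$ has a boundary class in some factor. Only the terms with $\Gamma'=T$ remain, and they are given by \eqref{eq:pullback}.

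In part (iii), the functional $\bigotimes_v\varphi_v$ kills every multiple of $\psi_h+\psi_{h'}$. By (ii), only the graph $\Gamma$ without edges contributes.
\end{proof}

\subsection{Two marked points}

Let $\delta_r$ be the basic class of degree $r$ on $\oM_{g,2}$ in which both markings lie on a rational tail, and the genus-$g$ vertex carries $\psi^{r-1}$ at the node.

\begin{lemma}\label{lem:two}
Let $g=d+e$ with $d,e\geq1$. For every polynomial $p$ of degree at most $2e$, the functional
\begin{equation}\label{eq:two}
\sum_{a+b=d}\frac{p(a)}{(2a+2e-1)!!\,(2b+2e-1)!!}\,\co{a,b}_g
\end{equation}
is given by integration against a multiple of $\lambda_g\lambda_{g-1}$. In particular, it is admissible.
\end{lemma}

\begin{proof}
Let $0\le i\le e$ and $a+b=d$, and put $\kappa_0=2g$. Then
\begin{align*}
\int_{\oM_{g,2}}\psi_1^a\psi_2^b\cdot\psi_1^i\kappa_{e-i}\,\lambda_g\lambda_{g-1}
&=\int_{\oM_{g,3}}\psi_1^{a+i}\psi_2^b\psi_3^{e-i+1}\lambda_g\lambda_{g-1}\\
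&=\frac{C_i}{(2a+2i-1)!!\,(2b-1)!!},
\end{align*}
where $C_i\neq0$ does not depend on $a$. Formula \eqref{eq:faber} applies because at most one exponent vanishes. Up to the factor $C_i$, these numbers are the coefficients in \eqref{eq:two} for the polynomial
\[p_i(a)=\prod_{r=i+1}^e(2a+2r-1)\prod_{r=1}^e(2b+2r-1),\qquad b=d-a.\]
In the same way, the class $\psi_2^j\kappa_{e-j}$ gives the polynomial $p_j(d-a)$.

The quotient $p_i(a)/p_0(a)$ has its poles exactly at $a=\frac12-r$ for $1\le r\le i$. The quotient $p_j(d-a)/p_0(a)$ has its poles exactly at $a=d+r-\frac12$ for $1\le r\le j$. Hence the $2e+1$ polynomials
\[p_0(a),\quad p_1(a),\ldots,p_e(a),\quad p_1(d-a),\ldots,p_e(d-a)\]
are linearly independent, and they form a basis of the polynomials of degree at most $2e$. So for each $p$ there is a class $\alpha$ of degree $e$ such that integration against $\alpha\lambda_g\lambda_{g-1}$ agrees with \eqref{eq:two} on all $\psi$-monomials.

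The only $\kappa$-free boundary class that can pair nontrivially with $\alpha\lambda_g\lambda_{g-1}$ is $\delta_d$. Since $\psi_1$ and $\psi_2$ vanish on the rational tail, we have
\begin{equation}\label{eq:tail}
\psi_1^a\psi_2^b\cdot\delta_e=0,\qquad\int_{\oM_{g,2}}\delta_d\,\delta_e\,\lambda_g\lambda_{g-1}=-c_g\neq0.
\end{equation}
Adding a multiple of $\delta_e$ to $\alpha$ therefore makes the pairing with $\delta_d$ zero and leaves the other pairings unchanged.
\end{proof}

\begin{proposition}\label{prop:single}
Let $k\geq1$.
\begin{enumerate}[label=(\roman*)]
\item If $2g\geq3k$, then $\co{0,k}_g$ is admissible.
\item If $k\geq3$ is odd and $2g=3k-1$, then $\co{0,k}_g+c\,\co{1,k-1}_g$ is admissible for some $c\in\QQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:two} with $d=k$. In case (i) we have $2e\geq k$, and we take $p(a)=\prod_{r=1}^k(a-r)$. In case (ii) we have $2e=k-1$, and we take $p(a)=\prod_{r=2}^k(a-r)$. In both cases $p(0)\neq0$.
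\end{proof}

\subsection{Relations in genus three}

Call a relation of degree two {\it elementary} if it is obtained from a graph with one edge by inserting a $\kappa$-free relation of degree one at one vertex. By fact~\ref{AC}, this vertex has genus at most one if the relation is nonzero. We will show that on $\oM_{3,3}$ the elementary relations span all $\kappa$-free relations of degree two.

Let $\cC^n$ be the $n$th fiber power of the universal curve over $\M_3$. Write $K_i$ for the relative canonical class of the $i$th factor, and $\Delta_{ij}$ and $\Delta_{123}$ for the classes of the diagonals.

\begin{lemma}\label{lem:thirteen}
The thirteen classes
\[K_k^2,\quad K_iK_j,\quad \Delta_{ij}K_i,\quad\Delta_{ij}K_k,\quad\Delta_{123},\]
where $\{i,j,k\}=\{1,2,3\}$ and $i<j$, are linearly independent in $H^4(\cC^3)$.
\end{lemma}

\begin{proof}
We first consider $\cC^2=\M^{\rt}_{3,2}$, where $\psi_i=K_i+\Delta_{12}$. By fact~\ref{AC}, the classes $K_1$, $K_2$, $\Delta_{12}$ and the pullback of $\kappa_1$ from $\M_3$ are independent in $H^2(\cC^2)$.

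By fact~\ref{Deligne}, integration against a multiple of $\lambda_3\lambda_2$ depends only on the restriction of a class to $\cC^2$. Lemma~\ref{lem:two} with $(d,e)=(2,1)$, together with \eqref{eq:tail}, therefore shows that $\psi_1^2$, $\psi_1\psi_2$, $\psi_2^2$, $\delta_2$ are independent in $H^4(\cC^2)$. Equivalently, $K_1^2$, $K_1K_2$, $K_2^2$, $\Delta_{12}K_1$ are independent.

Now suppose that
\[\sum_{k=1}^3\big(s_kK_k^2+t_kK_iK_j+u_k\Delta_{ij}K_i+v_k\Delta_{ij}K_k\big)+w\Delta_{123}=0.\]
Pushing forward along the third factor gives
\[s_3\kappa_1+(4t_2+u_2+v_1)K_1+(4t_1+u_1+v_2)K_2+(4v_3+w)\Delta_{12}=0.\]
This equation and its permutations yield
\[s_k=0,\qquad v_k=-w/4,\qquad 4t_k+u_k=w/4\]
for all $k$. Next, restrict to the diagonal $\Delta_{23}\cong\cC^2$, on which the class $\Delta_{23}$ becomes $-K_2$. The coefficients of $K_2^2$ and $K_1K_2$ give
\[t_1-u_1=0,\qquad t_2+t_3-v_1=0.\]
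The first equation and its permutations imply $t_k=u_k=w/20$. The second then reads $w/10+w/4=0$. Thus $w=0$, and all the coefficients vanish.
\end{proof}

\begin{lemma}\label{lem:elementary}
Every $\kappa$-free relation of degree two on $\oM_{3,3}$ is a linear combination of elementary relations.
\end{lemma}

\begin{proof}
The space $U=\M^{\rt}_{3,3}$ is the blow-up of $\cC^3$ along the small diagonal, so
\begin{equation}\label{eq:blowup}
H^k(U)\cong H^k(\cC^3)\oplus H^{k-2}(\M_{3,1}).
\end{equation}

Modulo elementary relations, the $\kappa$-free basic classes of degree two with a vertex of genus three are spanned by fourteen classes:
\begin{itemize}
\item six monomials in $\psi_1,\psi_2,\psi_3$;
\item six classes with a tail carrying two markings and a $\psi$-class on the genus-three vertex;
\item one class with a tail carrying three markings and a $\psi$-class on the genus-three vertex;
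\item one class with a tail carrying three markings, decorated by the point class of $\oM_{0,4}$.
\end{itemize}
The span of their restrictions to $U$ contains the thirteen classes of Lemma~\ref{lem:thirteen}, as well as the product of $K_1$ with the exceptional divisor, because all of these are restrictions of $\kappa$-free classes. By Lemma~\ref{lem:thirteen} and \eqref{eq:blowup}, this span has dimension fourteen. The fourteen classes listed are therefore independent on $U$.

It follows that, modulo elementary relations, a $\kappa$-free relation $E$ of degree two involves only graphs without a vertex of genus three. Each such graph contracts to a one-edge graph with the same property. We can thus write
\[E=\sum_\Gamma\xi_{\Gamma*}\beta_\Gamma\]
in the strata algebra. Here $\Gamma$ runs over the graphs of the components of $D=\oM_{3,3}\setminus U$, and $\beta_\Gamma$ is a formal combination of $\kappa$-free divisor classes on $\oM_\Gamma$. By averaging, we may assume that $\beta_\Gamma$ is invariant under $\Aut\Gamma$.

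We claim that $H^3(U)=0$. By \eqref{eq:blowup} and the Leray spectral sequence of $\cC^3\to\M_3$, it is enough to check the vanishing of $H^1(\M_{3,1})$ and of
\begin{gather*}
H^3(\M_3),\quad H^2(\M_3,\VV),\quad H^1(\M_3),\quad H^1(\M_3,\VV^{\otimes2}),\\
H^0(\M_3,\VV),\quad H^0(\M_3,\VV^{\otimes3}).
\end{gather*}
The first three groups in this list are summands of $H^3(\M_{3,1})$ or $H^1(\M_{3,1})$. The last two vanish because the monodromy group contains $-1$. The claim now follows from fact~\ref{M3}.

By fact~\ref{Deligne}, the cohomology class of $(\beta_\Gamma)$ comes from $H^0(D^{(2)},\epsilon)$. The image of this group is spanned by elements associated to two-edge graphs $\Gamma'$. Each is the difference of the two ways of viewing the stratum of $\Gamma'$ as a divisor in $D^{(1)}$. Such a difference is $\kappa$-free. Its pushforward in the strata algebra is a multiple of $[\Gamma',1]$ with vanishing cohomology class, and hence is zero.

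After subtracting these differences, which does not change $E$, each $\beta_\Gamma$ vanishes in $H^2(\oM_\Gamma)$. It is then a sum of $\kappa$-free relations at the vertices of $\Gamma$. So $E$ is a sum of elementary relations.
\end{proof}

\subsection{Pairs of odd exponents}

Set $C=\co{0,0,0}_1$. This functional is admissible. The functionals $\co{1,0}_1$ and $\co{0,1}_1$ are not, because of the TRR in genus one. The point of the next lemma is that a single copy of $C$ makes two of them admissible at once.

\begin{lemma}\label{lem:absorb}
Let $X$ and $X'$ be linear combinations of $\co{1,0}_1$ and $\co{0,1}_1$. Glue them, along their first markings, to distinct markings of $C$. Then $X*C$ and $X*C*X'$ are admissible.
\end{lemma}

\begin{proof}
The functional $X*C$ is supported in degree one on $\cS^0_{2,3}$. By fact~\ref{AC}, there are no nonzero relations in that degree.

The functional $\Phi=X*C*X'$ is supported in degree two on $\cS^0_{3,3}$. By Lemma~\ref{lem:elementary}, it suffices to show that $\Phi$ kills every term of an elementary relation. Let $T$ be the chain of three genus-one vertices along which we glue. By Lemma~\ref{lem:glue}(ii), we need only consider terms whose graph is a contraction of $T$.

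The graph $T$ itself does not occur in an elementary relation, since contracting either of its edges creates a vertex of genus two. A one-edge contraction of $T$ can occur only with a $\psi$-class on its genus-one vertex, which is one end of $T$. In that case the expression in Lemma~\ref{lem:glue}(ii) has degree zero at the other end of $T$, so $\Phi$ vanishes on it.
\end{proof}

\begin{proposition}\label{prop:pair}
If $k$ and $l$ are odd positive integers and $2g=3(k+l)$, then $\co{0,k,l}_g$ is admissible.
\end{proposition}

\begin{proof}
Put $L_k=\co{0,k}_{(3k-1)/2}$. Gluing along markings of exponent zero, Lemma~\ref{lem:glue}(iii) gives
\[\co{0,k,l}_g=L_k*C*L_l.\]

Suppose that $k\geq3$. The functional $B_k=\co{0,k-1}_{3(k-1)/2}$ is admissible by Proposition~\ref{prop:single}(i). By Lemma~\ref{lem:glue}(iii), gluing its first marking to the second marking of $\co{1,0}_1$ gives $\co{1,k-1}_{(3k-1)/2}$. Proposition~\ref{prop:single}(ii) therefore shows that
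\[L_k=Y_k+B_k*X_k,\]
where $Y_k$ is admissible and $X_k$ is a multiple of $\co{1,0}_1$. The marking of $L_k$ that is glued to $C$ is the first marking of $X_k$. For $k=1$, the same formula holds with $Y_1=0$ and $X_1=\co{0,1}_1$, if the factor $B_1$ is omitted.

By multilinearity and associativity of gluing,
\begin{align*}
\co{0,k,l}_g={}&Y_k*C*Y_l+B_k*(X_k*C)*Y_l\\
&+Y_k*(C*X_l)*B_l+B_k*(X_k*C*X_l)*B_l.
\end{align*}
The factors in parentheses are admissible by Lemma~\ref{lem:absorb}. So each of the four terms is admissible by Lemma~\ref{lem:glue}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $E$ be a $\kappa$-free relation on $\oM_{g,n}$, and let $\psi_1^{k_1}\cdots\psi_n^{k_n}$ be a monomial of degree $d\le2g/3$. We must show that its coefficient in $E$ is zero. After pulling $E$ back under forgetful maps, we may assume that at least three of the $k_i$ vanish.

Group the markings with odd exponent into pairs, leaving at most one unpaired. Let $T$ be the star-shaped tree with the following outer vertices:
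\begin{itemize}
\item for each positive even $k_i$, a vertex of genus $3k_i/2$ carrying the marking $i$;
\item for each pair $\{i,j\}$, a vertex of genus $3(k_i+k_j)/2$ carrying the markings $i$ and $j$;
\item for the unpaired marking $i$, if there is one, a vertex of genus $(3k_i+1)/2$ carrying $i$.
\end{itemize}
These genera add up to $\lceil3d/2\rceil\le g$. Give the central vertex genus $g-\lceil3d/2\rceil$, and attach to it all the markings with $k_i=0$. Then $T$ is a stable tree of genus $g$.

At each vertex, take the coefficient functional of the monomial $\prod\psi_i^{k_i}$, where $i$ runs over the markings at that vertex. At the outer vertices, these functionals are admissible by Propositions~\ref{prop:single}(i) and~\ref{prop:pair}. At the central vertex, the functional is integration against a point. By Lemma~\ref{lem:glue}(i) and (iii), their gluing is admissible and equals $\co{k_1,\ldots,k_n}_g$. It therefore vanishes on $E$. \qed

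\subsection{Relations involving \texorpdfstring{$\kappa$}{kappa}-classes}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
We use the $3$-spin relations, proved in cohomology in \cite[Theorem 1]{PPZ} and in the Chow ring in \cite{Ja}. They involve two power series
\[F_0(z)=1-60z+\cdots,\qquad F_1(z)=1+84z+\cdots,\]
and a series $\mathsf{K}=1+\cdots$ in the $\kappa$-classes. Let $a\in\{0,1\}^n$ satisfy
\[3d>g-1+\sum a_i,\qquad d+\sum a_i\equiv g-1\pmod 2.\]
The relations then say that the degree-$d$ part of $\mathsf{K}\prod_iF_{a_i}(\psi_i)$ is a combination of tautological boundary classes.

Take $n=2d+1$. Set $a_n=0$ if $g$ is odd and $a_n=1$ if $g$ is even, and let each pair $(a_{2i-1},a_{2i})$ be $(1,0)$ or $(0,1)$. Since $2d>g$, all $2^d$ choices satisfy the two conditions. The alternating sum of the corresponding classes is the degree-$d$ part of
\[\mathsf{K}\,F_{a_n}(\psi_n)\prod_{i=1}^d\big(F_1(\psi_{2i-1})F_0(\psi_{2i})-F_0(\psi_{2i-1})F_1(\psi_{2i})\big),\]
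which is $144^d\prod_i(\psi_{2i-1}-\psi_{2i})$. So this product is a combination of tautological boundary classes. By Theorem~\ref{thm:main}, no such combination is $\kappa$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
The case $m=0$ is Theorem~\ref{thm:main}, so let $m\geq1$. Let $E$ be the relation, and suppose that $3(d+m)\le2g$. Fix a $\kappa$-monomial $\kappa_\mu$ of degree $m$ and a $\psi$-monomial $\psi^k$ of degree $d-m$. We show that the coefficient of $\kappa_\mu\psi^k$ in the interior part of $E$ is zero. Note that $3m\le g$. After adding markings, we may assume that $n\geq2$.

Let $\M_h^1$ be the moduli space of smooth genus-$h$ curves with a marked point and a nonzero tangent vector there. The $\kappa$-classes are algebraically independent in the stable cohomology of these spaces \cite{Mi, Mo}. Also, $H_j(\M^1_h)$ surjects onto the stable homology for $j\le2h/3$; see \cite{Bo} and \cite[Theorem 1.1]{Wa}. Hence there is a class $z\in H_{2m}(\M^1_{3m})$ that pairs to one with $\kappa_\mu$ and to zero with every other $\kappa$-monomial. The class $\psi_1$ and all boundary classes of $\oM_{3m,1}$ pull back to zero on $\M_{3m}^1$. So pairing with $z$ is the functional on $\cS_{3m,1}$ that extracts the coefficient of $\kappa_\mu$ in the interior part.

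Pull $E$ back to $\oM_{g-3m,n+1}\times\oM_{3m,1}$ and pair the second factor with $z$. The result is a relation $E'$ of degree $d-m$ on $\oM_{g-3m,n+1}$. It is $\kappa$-free, because each term of $E$ has $\kappa$-degree at most $m$.

By \eqref{eq:pullback}, the boundary terms of $E$ contribute only multiples of $\psi_{n+1}$ to the interior part of $E'$. The coefficient of $\psi^k$ in $E'$ is therefore the coefficient of $\kappa_\mu\psi^k$ in $E$. Since $3(d-m)\le2(g-3m)$, it vanishes by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{CJWZ23}

\bibitem[AC98]{AC}
E.~Arbarello and M.~Cornalba.
\newblock Calculating cohomology groups of moduli spaces of curves via algebraic geometry.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.} 88, 97--127, 1998.

\bibitem[BP00]{BP}
P.~Belorousski and R.~Pandharipande.
\newblock A descendent relation in genus 2.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 29, 171--191, 2000.

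\bibitem[BT07]{BT}
J.~Bergstr\"om and O.~Tommasi.
\newblock The rational cohomology of $\oM_4$.
\newblock {\em Math. Ann.} 338, 207--239, 2007.

\bibitem[BF13]{BF}
G.~Bini and C.~Fontanari.
\newblock On the tautological ring of $M_{g,n}$.
\newblock Preprint arXiv:1307.7266.

\bibitem[B12]{Bo}
S.~Boldsen.
\newblock Improved homological stability for the mapping class group with integral or twisted coefficients.
\newblock {\em Math. Z.} 270, 297--329, 2012.

\bibitem[CJWZ23]{CJWZ}
E.~Clader, F.~Janda, X.~Wang and D.~Zakharov.
\newblock Topological recursion relations from Pixton's formula.
\newblock {\em Michigan Math. J.} 73, 2023.

\bibitem[D71]{De}
P.~Deligne.
\newblock Th\'eorie de Hodge, II.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.} 40, 5--57, 1971.

\bibitem[F99]{Fa}
C.~Faber.
\newblock A conjectural description of the tautological ring of the moduli space of curves.
\newblock In {\em Moduli of curves and abelian varieties}, 109--129. Vieweg, 1999.

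\bibitem[FP05]{FP}
C.~Faber and R.~Pandharipande.
\newblock Relative maps and tautological classes.
\newblock {\em J. Eur. Math. Soc.} 7, 13--49, 2005.

\bibitem[Ge98]{Ge}
E.~Getzler.
\newblock Topological recursion relations in genus 2.
\newblock In {\em Integrable systems and algebraic geometry}, 73--106, 1998.

\bibitem[GeP98]{GeP}
E.~Getzler and R.~Pandharipande.
\newblock Virasoro constraints and the Chern classes of the Hodge bundle.
\newblock {\em Nuclear Phys. B} 530, 701--714, 1998.

\bibitem[Gi01]{Gi}
A.~Givental.
\newblock Gromov--Witten invariants and quantization of quadratic Hamiltonians.
\newblock {\em Mosc. Math. J.} 1, 551--568, 2001.

\bibitem[GraP03]{GraP}
T.~Graber and R.~Pandharipande.
\newblock Constructions of nontautological classes on moduli spaces of curves.
\newblock {\em Michigan Math. J.} 51, 93--109, 2003.

\bibitem[H95]{Ha}
R.~Hain.
\newblock Torelli groups and geometry of moduli spaces of curves.
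\newblock In {\em Current topics in complex algebraic geometry}, MSRI Publ. 28, 97--143, 1995.

\bibitem[I02]{Io}
E.-N.~Ionel.
\newblock Topological recursive relations in $H^{2g}(\M_{g,n})$.
\newblock {\em Invent. Math.} 148, 627--658, 2002.

\bibitem[J17]{Ja}
F.~Janda.
\newblock Relations on $\oM_{g,n}$ via equivariant Gromov--Witten theory of $\mathbb{P}^1$.
\newblock {\em Algebr. Geom.} 4, 311--336, 2017.

\bibitem[JW26]{JW}
F.~Janda and X.~Wang.
\newblock Structures in topological recursion relations.
\newblock Preprint arXiv:2601.20673.

\bibitem[KL06]{KL}
T.~Kimura and X.~Liu.
\newblock A genus-3 topological recursion relation.
\newblock {\em Comm. Math. Phys.} 262, 645--661, 2006.

\bibitem[KLLS18]{KLLS}
R.~Kramer, F.~Labib, D.~Lewanski and S.~Shadrin.
\newblock The tautological ring of $\M_{g,n}$ via Pandharipande--Pixton--Zvonkine $r$-spin relations.
\newblock {\em Algebr. Geom.} 5, 703--727, 2018.

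\bibitem[LX09]{LX}
K.~Liu and H.~Xu.
\newblock A proof of the Faber intersection number conjecture.
\newblock {\em J. Differential Geom.} 83, 313--335, 2009.

\bibitem[L93]{L93}
E.~Looijenga.
\newblock Cohomology of $\M_3$ and $\M_3^1$.
\newblock In {\em Mapping class groups and moduli spaces of Riemann surfaces}, Contemp. Math. 150, 205--228, 1993.

\bibitem[L96]{L96}
E.~Looijenga.
\newblock Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map.
\newblock {\em J. Algebraic Geom.} 5, 135--150, 1996.

\bibitem[Mi86]{Mi}
E.~Miller.
\newblock The homology of the mapping class group.
\newblock {\em J. Differential Geom.} 24, 1--14, 1986.

\bibitem[Mo87]{Mo}
S.~Morita.
\newblock Characteristic classes of surface bundles.
\newblock {\em Invent. Math.} 90, 551--577, 1987.

\bibitem[PPZ15]{PPZ}
R.~Pandharipande, A.~Pixton and D.~Zvonkine.
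\newblock Relations on $\oM_{g,n}$ via 3-spin structures.
\newblock {\em J. Amer. Math. Soc.} 28, 279--309, 2015.

\bibitem[Pi26]{Pi}
A.~Pixton.
\newblock The tautological ring of $\M_{25}$ is not Gorenstein.
\newblock Preprint arXiv:2609.15949.

\bibitem[W13]{Wa}
N.~Wahl.
\newblock Homological stability for mapping class groups of surfaces.
\newblock In {\em Handbook of moduli, Vol. III}, 547--583. International Press, 2013.

\end{thebibliography}
\end{document}
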